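\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Mat}{\mathbb M}
\newcommand{\s}{\mathsf s}
\newcommand{\rg}{\mathsf r}
\newcommand{\kk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\KP}{KP}
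\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{HH}

\begin{document}
\title[Superrigidity of full groups in Steinberg algebras]{Linear superrigidity of topological full groups\\ and Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that linear representations of the alternating full group of a minimal, effective, Hausdorff ample groupoid are governed by its Steinberg algebra. A representation over an algebra~$B$ is either faithful on the group algebra or comes, up to factors of lower degree, from a unique proper bimodule over a wreath product of the Steinberg algebra. The first case is impossible if~$B$ has finite Hochschild dimension and the Steinberg algebra has a transcendental element. In low dimension, no wreath product is needed. As a consequence, Thompson's group~$V$ embeds in the unit group of an algebra of finite Hochschild dimension if and only if the Leavitt algebra~$L_2$ embeds in that algebra. We describe all homomorphisms from~$V$ to the unit group of a Leavitt path algebra of a finite graph. We also prove that the alternating full group of a $k$-graph has no nontrivial representation over a Kumjian--Pask algebra of smaller rank.
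\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An ample groupoid with compact unit space has a Steinberg algebra~$A$, and its topological full group consists of units of~$A$. The basic example is Thompson's group~$V$ inside the Leavitt algebra~$L_2$, which goes back to Birget~\cite{Birget} and Nekrashevych~\cite{Nek04}. Meyer, Rodatz and Yusof~\cite{MRY} have shown that many Steinberg algebras are limits in the bicategory of rings and bimodules. This describes the bimodules from~$A$ to any other algebra~$B$. Each proper bimodule gives a representation of the full group over~$B$. This article proves a converse: when~$B$ is homologically small, \emph{every} representation of the abstract group arises from the Steinberg algebra.

Let~$\Gamma$ be the alternating full group of a minimal, effective, Hausdorff ample groupoid over the Cantor set, and let~$K$ be any field. Assume that~$A$ contains a polynomial algebra in $n\ge1$ variables. Let~$B$ be a $K$-algebra of weak Hochschild dimension $d<\infty$ and let $\Gamma\to\GL_q(B)$ be a nontrivial group homomorphism. Our main result, Theorem~\ref{the:main}, says that this representation has a finite degree~$r$ with
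\[
  r\cdot n\le d,
\]
and that it comes from a unique proper $A\wr S_r,B$-bimodule, up to a submodule and a quotient of lower degree. If $d<2n$, then it comes from a proper $A,B$-bimodule, up to a trivial submodule and a trivial quotient. For every finite~$d$, it follows that~$\Gamma$ embeds in some $\GL_q(B)$ if and only if~$A$ embeds in some~$\Mat_q(B)$. So an embedding problem for abstract groups is equivalent to one for algebras. The bound on~$r$ is sharp for higher-rank graphs.

These statements are modelled on Matte Bon's Extension Theorem~\cite{MatteBon}. It says that an action of~$\Gamma$ on a compact space either has a free orbit of germs or extends to a symmetric power of the groupoid, and that finite asymptotic dimension rules out the first case. A linear representation need not permute any basis, so his method of confined subgroups does not apply to it directly. We work with ideals in the group algebra instead. Such ideals were determined in characteristic~$0$ by Formanek and Lawrence~\cite{FL} for the infinite symmetric group, and by Leinen and Puglisi~\cite{LP} for certain limits of products of finite alternating groups. The passage from groupoid $\mathrm C^*$-algebras to unitary representations of full groups is studied, for instance, in \cite{BS,BW}. Ara and Corti\~nas~\cite{AC} used Hochschild homology to distinguish the tensor powers of~$L_2$ up to Morita equivalence.

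In Section~\ref{sec:groups}, we fix our conventions and prove a lemma on supports. Section~\ref{sec:filtration} defines a decreasing chain of ideals~$J_r$ in~$K\Gamma$ and shows that any nonzero ideal contains one of them. This gives the degree of a representation.

Section~\ref{sec:tensor} is the technical core. We compare~$J_{r+1}$ with the kernel of the $r$th tensor power of the map $K\Gamma\to A$, using a discrete Taylor expansion. Then we find an idempotent that generates $J_r/J_{r+1}$ and whose corner is Morita equivalent to $A\wr S_r$. In Section~\ref{sec:bimodules}, this idempotent turns representations into bimodules. Section~\ref{sec:dimension} bounds the degree by the Hochschild dimension and proves the main theorem.

Finally, Section~\ref{sec:examples} treats higher-rank graphs and Thompson groups. In particular, Brin's group~$nV$ has a nontrivial representation over~$L_2^{\otimes m}$ if and only if $n\le m$, and we give a formula for all representations of~$V$ over algebras of dimension at most~$1$.

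Our results have two limitations. The Taylor expansion needs the groupoid to be Hausdorff. And the bimodule determines a representation only up to factors of lower degree. We describe the resulting extensions only for~$V$ in degree~$1$.

\section{Alternating groups of ample groupoids}
\label{sec:groups}

In this section, we recall the groups and algebras that we are going to compare. Throughout, $K$ is a field. Algebras are unital $K$-algebras, but subalgebras and embeddings need not preserve the unit. We fix a second countable, Hausdorff, minimal, effective, ample groupoid~$\Gr$ whose unit space~$X$ is a Cantor set. Its orbits are infinite. The points with trivial isotropy are dense by the Baire Category Theorem (see \cite[Section~2.1]{Nek19}).

A \emph{slice} is a compact open subset of~$\Gr$ on which the source and range maps $\s$ and~$\rg$ are injective. Slices are multiplied as subsets. So $FW$ is the restriction of a slice~$F$ to a clopen set $W\subseteq X$. The Steinberg algebra $A=A_K(\Gr)$ is spanned by the characteristic functions~$1_F$ of slices, with $1_F1_{F'}=1_{FF'}$. It has the linear involution $1_F^*=1_{F^{-1}}$. We use that the Steinberg algebra of a Hausdorff, minimal, effective ample groupoid over a field is simple (see~\cite{Steinberg}).

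For a nonempty clopen set $U\subseteq X$, let $A_U=1_UA1_U$. By minimality and compactness, there are slices $F_1,\dotsc,F_q$ with ranges in~$U$ whose sources partition~$X$. Hence $a\mapsto(1_{F_i}a1_{F_j}^*)$ embeds~$A$ in $\Mat_q(A_U)$.

The \emph{topological full group} consists of the slices with source and range~$X$. It acts faithfully on~$X$. Two of its elements \emph{agree} on a clopen set~$W$ if their restrictions to~$W$ are the same slice. An element is \emph{supported} in a clopen set~$O$ if it agrees with~$1$ on $X\setminus O$.

A \emph{multisection} is a tuple of slices $(T_1,\dotsc,T_m)$ with the same nonempty source and pairwise disjoint ranges. Finitely many arrows with the same source and distinct ranges extend to a multisection. A permutation $\sigma\in S_m$ defines an element~$g$ of the full group that is supported in $\bigcup\rg(T_a)$ and satisfies $gT_a=T_{\sigma(a)}$. For $m=3$ and $\sigma=(1\,2\,3)$, we call~$g$ the \emph{$3$-cycle} of the multisection.

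For a clopen set~$O$, let~$\Gamma_O$ be the group generated by the $3$-cycles supported in~$O$. The \emph{alternating full group} is $\Gamma=\Gamma_X$. If $O_1,\dotsc,O_r$ are disjoint, then the groups~$\Gamma_{O_i}$ generate their direct product.

\begin{theorem}[Nekrashevych {\cite[Theorem~4.1]{Nek19}}]
\label{the:simple}
If $O\subseteq X$ is clopen and nonempty, then~$\Gamma_O$ is a nonabelian simple group.
\end{theorem}

\begin{lemma}
\label{lem:support}
Let $g\in\Gamma_O$ agree with~$1$ on a nonempty clopen set $U\subseteq O$. Then $g\in\Gamma_{O\setminus W}$ for some nonempty clopen set $W\subseteq U$.
\end{lemma}

\begin{proof}
Write $g=c_m\dotsm c_1$ with $3$-cycles~$c_i$ supported in~$O$. Choose $x\in U$ with trivial isotropy. Let $x_0=x$ and $x_i=c_i(x_{i-1})$, so that $x_m=x$. Let $Y_i=\{x_{i-1},c_i(x_{i-1}),c_i^2(x_{i-1})\}$ and $Y=\{x\}\cup\bigcup Y_i$. There is a unique arrow from~$x$ to each $y\in Y$. Extend these arrows to a multisection $(T_y)_{y\in Y}$ with source $W\subseteq U$, ranges in~$O$, and $T_x=W$. After shrinking~$W$, we have $c_iT_y=T_{c_i(y)}$ for all $y\in Y_i$. We may also assume that $\rg(T_{x_{i-1}})$ lies in one of the three sets permuted by~$c_i$ or is disjoint from all of them.

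Let~$d_i$ be the element defined by this multisection and the permutation that~$c_i$ induces on~$Y_i$. Then $d_i^{-1}c_i$ is~$1$ or a $3$-cycle, and it is supported in $O\setminus\rg(T_{x_{i-1}})$. Let $h_i=d_i\dotsm d_1$ and $h_0=1$. Since $h_{i-1}T_x=T_{x_{i-1}}$, we get
\[
  h_i^{-1}c_ih_{i-1}=h_{i-1}^{-1}(d_i^{-1}c_i)h_{i-1}\in\Gamma_{O\setminus W}.
\]
The product of these elements is $h_m^{-1}g$. The element~$h_m$ comes from an even permutation of~$Y$ that fixes~$x$. So it also belongs to $\Gamma_{O\setminus W}$.
\end{proof}

\section{A filtration of the group algebra}
\label{sec:filtration}

We are going to define the degree of a $\Gamma$-module and to show that it is finite unless~$K\Gamma$ acts faithfully. Ideals are two-sided. Let $I_O\subseteq K\Gamma$ be the span of the elements $g-1$ for $g\in\Gamma_O$. Then $I_O^2=I_O$ because~$\Gamma_O$ is perfect. An \emph{$r$-tuple} means a tuple $(O_1,\dotsc,O_r)$ of pairwise disjoint, nonempty clopen subsets of~$X$.

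\begin{lemma}
\label{lem:normal}
Let $J\subseteq K\Gamma$ be an ideal and let $b\in K\Gamma$ commute with~$\Gamma_O$. If $(g-1)b\in J$ for one $g\in\Gamma_O\setminus\{1\}$, then $I_Ob\subseteq J$.
\end{lemma}

\begin{proof}
The elements $g\in\Gamma_O$ with $(g-1)b\in J$ form a normal subgroup. Now use Theorem~\ref{the:simple}.
\end{proof}

\begin{lemma}
\label{lem:Jr}
Let $(O_1,\dotsc,O_r)$ be an $r$-tuple and let $g_i\in\Gamma_{O_i}\setminus\{1\}$. The ideal~$J_r$ generated by $(g_1-1)\dotsm(g_r-1)$ depends only on~$r$. It contains $I_{O_1}\dotsm I_{O_r}$ and satisfies $J_{r+1}\subseteq J_r=J_r^2$.
\end{lemma}

\begin{proof}
Fix an ideal~$J$. Call a tuple \emph{good} if $I_{O_1}\dotsm I_{O_r}\subseteq J$. By Lemma~\ref{lem:normal}, applied $r$~times, this holds as soon as~$J$ contains one product $\prod(g_i-1)$ with $g_i\in\Gamma_{O_i}\setminus\{1\}$. So a good tuple remains good if we shrink or enlarge its sets. Hence we may replace~$O_i$ by any nonempty clopen set~$O_i'$ disjoint from the other sets, passing through $O_i\cup O_i'$. Any two tuples may be shrunk until all $2r$ sets are disjoint. Then we exchange their sets one at a time. Thus all tuples are good if one is. The remaining claims follow from this and $I_O^2=I_O$.
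\end{proof}

Notice that~$J_1$ is the augmentation ideal of~$K\Gamma$.

\begin{definition}
The \emph{degree} of a $\Gamma$-module~$M$ is the least $r\ge0$ with $J_{r+1}M=0$, or~$\infty$ if there is none. The modules of degree~$0$ are the trivial ones.
\end{definition}

\begin{lemma}
\label{lem:agree}
Let $(O_1,\dotsc,O_r)$ be an $r$-tuple. If $g,g'\in\Gamma$ agree on $\bigcup O_i$, then $(g-g')I_{O_1}\dotsm I_{O_r}\subseteq J_{r+1}$.
\end{lemma}

\begin{proof}
We may assume $g'=1$ and $g\ne1$. Lemma~\ref{lem:support}, applied $r$~times, gives nonempty clopen sets $W_i\subseteq O_i$ with $g\in\Gamma_{X\setminus\bigcup W_i}$. So $(g-1)I_{W_1}\dotsm I_{W_r}\subseteq J_{r+1}$. Since~$g$ commutes with each~$\Gamma_{O_i}$, Lemma~\ref{lem:normal} allows us to replace each~$W_i$ by~$O_i$.
\end{proof}

The following proof adapts the usual commutator argument for normal subgroups of groups of homeomorphisms.

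\begin{proposition}
\label{pro:finite}
Any nonzero ideal $J\subseteq K\Gamma$ contains some~$J_m$.
\end{proposition}

\begin{proof}
Let $f=\sum_{i=0}^m\lambda_iz_i\in J$ with distinct $z_i\in\Gamma$ and $\lambda_i\ne0$. We may assume $z_0=1$ and $m\ge1$. For $1\le j\le m$, the set of points moved by~$z_j$ is open and nonempty. So we may choose points~$x_j$ with $z_j(x_j)\ne x_j$ such that the finite sets $\{z_0(x_j),\dotsc,z_m(x_j)\}$ are pairwise disjoint. Choose clopen neighbourhoods $W_j\ni x_j$ such that $z_j(W_j)\cap W_j=\emptyset$ and the sets $O_j=\bigcup_iz_i(W_j)$ are pairwise disjoint. Pick $h_j\in\Gamma_{W_j}\setminus\{1\}$ and let $h_{ij}=z_ih_jz_i^{-1}\in\Gamma_{O_j}$.

Define $f_0=f$ and $f_j=h_{jj}f_{j-1}-f_{j-1}h_j\in J$. The groups~$\Gamma_{O_j}$ commute with each other, so induction gives
\[
  f_j=\sum_{i=0}^m\lambda_i\prod_{l=1}^j(h_{ll}-h_{il})\cdot z_i.
\]
For $j=m$, only the summand $i=0$ survives. Hence $\prod_l(h_l^{-1}h_{ll}-1)\in J$. Here $h_l^{-1}h_{ll}\in\Gamma_{O_l}$ is nontrivial because its two factors have disjoint supports. So $J_m\subseteq J$ by Lemma~\ref{lem:Jr}.
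\end{proof}

\section{Tensor powers of the Steinberg algebra}
\label{sec:tensor}

In this section, we locate the Steinberg algebra inside the quotients $K\Gamma/J_{r+1}$. Define homomorphisms
\[
  \theta_r\colon K\Gamma\to A^{\otimes r},\qquad g\mapsto1_g\otimes\dotsb\otimes1_g,
\]
and let $\theta=\theta_1$ and $\kk_r=\ker\theta_r$. The map~$\theta_0$ is the augmentation. We view elements of~$A^{\otimes r}$ as functions on~$\Gr^r$. Summing the last variable over all arrows with a fixed source turns $\theta_r(f)$ into $\theta_{r-1}(f)$. Hence $\kk_r\subseteq\kk_{r-1}$. The group~$S_r$ acts on~$A^{\otimes r}$ by $\sigma(x_1\otimes\dotsb\otimes x_r)=x_{\sigma^{-1}(1)}\otimes\dotsb\otimes x_{\sigma^{-1}(r)}$, and the image of~$\theta_r$ is fixed by this action.

\subsection{A Taylor expansion}

\begin{lemma}
\label{lem:sym}
We have $J_{r+1}\subseteq\kk_r$. If $(O_1,\dotsc,O_r)$ is an $r$-tuple and $a_i\in I_{O_i}$, then
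\[
  \theta_r(a_1\dotsm a_r)=\sum_{\sigma\in S_r}\sigma\bigl(\theta(a_1)\otimes\dotsb\otimes\theta(a_r)\bigr).
\]
\end{lemma}

\begin{proof}
Let $g_i\in\Gamma_{O_i}$ for an $m$-tuple and let $u_i=\theta(g_i-1)\in A_{O_i}$. Then $u_iu_j=0$ for $i\ne j$. Therefore,
\[
  \theta_r\Bigl(\prod_i(g_i-1)\Bigr)=\sum_{E\subseteq\{1,\dotsc,m\}}(-1)^{m-|E|}\Bigl(1+\sum_{i\in E}u_i\Bigr)^{\otimes r}.
\]
By inclusion--exclusion, this is the sum of those elementary tensors in the symbols $1,u_1,\dotsc,u_m$ in which every~$u_i$ occurs. Now take $m=r+1$ and $m=r$.
\end{proof}

The next result is a converse up to lower degree. Its proof uses finite differences as in the theory of polynomial functors of Eilenberg and Mac Lane~\cite{EM}.

\begin{proposition}
\label{pro:Taylor}
If $r\ge1$, then $\kk_rJ_r\subseteq J_{r+1}$ and $J_r\kk_r\subseteq J_{r+1}$.
\end{proposition}

\begin{proof}
The anti-automorphism $g\mapsto g^{-1}$ preserves all these ideals. So it suffices to prove the first inclusion. By Lemma~\ref{lem:Jr}, $J_r$ is generated as a right ideal by the products $b=(c_1-1)\dotsm(c_r-1)$, where the~$c_i$ are $3$-cycles with disjoint supports. Let $f=\sum_j\lambda_jz_j\in\kk_r$. We must prove $fb\in J_{r+1}$.

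First, we make the $3$-cycles small. Let~$W_i$ be the source of the multisection of~$c_i$. A clopen partition of~$W_i$ writes~$c_i$ as a commuting product of $3$-cycles~$c_{i,a}$. Then~$b$ lies in the right ideal generated by the products $\prod_i(c_{i,a_i}-1)$. Since $W_1\times\dotsb\times W_r$ is compact, we may therefore assume that this product lies in an arbitrarily small neighbourhood of a given point.

That point determines $3r$ distinct points~$y_p$, one in each of the sets $P_1,\dotsc,P_{3r}$ that are permuted by $c_1,\dotsc,c_r$. Choose two more points in the orbit of each~$y_p$, such that these $6r$ points are distinct and differ from all $z_j(y_q)$. If the sets~$W_i$ are small enough, the following two statements hold.
\begin{enumerate}
\item There are slices $D_p,D_p'$ with source~$P_p$ whose $6r$ ranges are pairwise disjoint and disjoint from all the sets $z_j(P_q)$.
\item For fixed~$p$, any two of the slices $z_jP_p$ are equal or disjoint.
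\end{enumerate}
The second statement uses that~$\Gr$ is Hausdorff.

Let~$t_{p,j}$ be the $3$-cycle of the multisection $(z_jP_p,D_p,D_p')$. For fixed~$j$, these $3r$ elements have disjoint supports. Expanding $1=\prod_p\bigl((1-t_{p,j})+t_{p,j}\bigr)$ gives
\[
  z_j=\sum_{E\subseteq\{1,\dotsc,3r\}}\Delta_E(j),\qquad
  \Delta_E(j)=\prod_{p\in E}(1-t_{p,j})\prod_{p\notin E}t_{p,j}\cdot z_j.
\]
If $|E|>r$, then $\Delta_E(j)\in J_{r+1}$.

Now fix~$E$ with $|E|\le r$. Then
\[
  \Delta_E(j)=\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}z_j^{E'},\qquad
  z_j^{E'}=\prod_{p\notin E'}t_{p,j}\cdot z_j.
\]
The restriction of~$z_j^{E'}$ to~$P_p$ is $z_jP_p$ if $p\in E'$ and~$D_p$ otherwise. By Lemma~\ref{lem:agree}, the class of $\Delta_E(j)b$ modulo~$J_{r+1}$ depends only on the family of slices $(z_jP_p)_{p\in E}$. Fix such a family $(F_p)_{p\in E}$ and arrows $\gamma_p\in F_p$. By~(2), the sum of the~$\lambda_j$ over all~$j$ that give this family is the value of $\theta_{|E|}(f)$ at $(\gamma_p)_{p\in E}$. This vanishes because $\kk_r\subseteq\kk_{|E|}$. So $\sum_j\lambda_j\Delta_E(j)b\in J_{r+1}$ for every~$E$.
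\end{proof}

\subsection{The corner of a layer}

Let $A_U\wr S_r$ be the crossed product $A_U^{\otimes r}\rtimes S_r$. It is the Steinberg algebra of the Hausdorff, minimal groupoid $(\Gr|_U)^r\rtimes S_r$. This groupoid is effective. Indeed, if a slice has permutation part $\sigma\ne1$, then some coordinate of the image of a point is independent of the same coordinate of that point. Since~$U$ has no isolated points, such a slice cannot fix an open set pointwise. And~$\Gr^r$ is effective. Thus $A_U\wr S_r$ is simple.

Fix $r\ge1$ and a multisection $(T_{i,a})$ with $1\le i\le r$ and $1\le a\le6$. Let~$U$ be its source and let $O_i=\bigcup_a\rg(T_{i,a})$. Write $t_{i,a}=1_{T_{i,a}}$ and
\[
  \alpha_i=t_{i,1}-t_{i,2},\qquad\beta_i=t_{i,1}-t_{i,3},\qquad e_i=\alpha_i\beta_i^*.
\]
Then $\beta_i^*\alpha_j=\delta_{ij}1_U$. So the~$e_i$ are orthogonal idempotents, and $x\mapsto\alpha_ix\beta_i^*$ is an isomorphism from~$A_U$ onto $e_iAe_i$.

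\begin{lemma}
\label{lem:block}
We have $e_iAe_i\subseteq\theta(I_{O_i})$.
\end{lemma}

\begin{proof}
We drop the index~$i$. Let $c$ and~$c'$ be the $3$-cycles of $(T_1,T_2,T_4)$ and $(T_3,T_1,T_5)$. Their supports meet only in $\rg(T_1)$. Hence
\[
  \theta(c-1)\theta(c'-1)=(t_2-t_1)(t_3^*-t_1^*)=e.
\]
Next, let $F\subseteq\Gr|_U$ be a nonempty slice with source~$W$. Let~$c_F$ be the $3$-cycle of $(T_2W,T_3F,T_4W)$. Then $\theta(c_F-1)\alpha=t_21_W-t_31_F$. So $\beta^*\theta(c_F-1)\alpha=1_F$ and $e\,\theta(c_F-1)\,e=\alpha1_F\beta^*$. These elements span $eAe$, and $\theta(I_O)$ is closed under products.
\end{proof}

Let $p=1_U^{\otimes r}$, $v=\alpha_1\otimes\dotsb\otimes\alpha_r$ and $w=\beta_1^*\otimes\dotsb\otimes\beta_r^*$. Then
\begin{equation}
\label{eq:wv}
  \tau(w)\,\sigma(v)=\delta_{\sigma,\tau}\,p\qquad\text{for }\sigma,\tau\in S_r.
\end{equation}
So $\eps=\sum_\sigma\sigma(vw)$ is an idempotent. Define
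\[
  \Psi\colon A_U\wr S_r\to\eps\,(A^{\otimes r})^{S_r}\,\eps,\qquad
  x\tau\mapsto\sum_{\sigma\in S_r}\sigma\bigl(v\,x\,\tau(w)\bigr).
\]
This is a unital homomorphism by~\eqref{eq:wv}. It is bijective because $\eps A^{\otimes r}\eps$ is the direct sum of the spaces $\sigma(v)A_U^{\otimes r}\sigma'(w)$, which~$S_r$ permutes freely.

\begin{theorem}
\label{the:corner}
Let $R=K\Gamma/J_{r+1}$. There is an idempotent $\eps_r\in R$ with $\theta_r(\eps_r)=\eps$ and $R\eps_rR=J_r/J_{r+1}$. The map~$\theta_r$ is injective on $R\eps_r$ and on $\eps_rR$, and $\Psi^{-1}\circ\theta_r$ is an isomorphism
\[
  \eps_rR\eps_r\cong A_U\wr S_r.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:block} provides $a_i\in I_{O_i}$ with $\theta(a_i)=e_i$. Let $a=a_1\dotsm a_r\in J_r$. Then $\theta_r(a)=\eps$ by Lemma~\ref{lem:sym}, so that $a^2-a\in\kk_r$. Proposition~\ref{pro:Taylor} gives $a^3=a^2$ in~$R$. Thus the class~$\eps_r$ of~$a^2$ is idempotent. The same proposition shows that~$\kk_r$ annihilates~$\eps_r$ on both sides. This gives the injectivity claims.

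We prove that $\theta_r(\eps_rR\eps_r)$ contains the image of~$\Psi$. It contains $\Psi(x_1\otimes\dotsb\otimes x_r)$ for $x_i\in A_U$ by Lemmas \ref{lem:sym} and~\ref{lem:block}. For $\tau\in S_r$, let~$g_\tau$ be defined by the permutation $(i,a)\mapsto(\tau(i),a)$ of our multisection. This permutation is even because there are six values of~$a$. So $g_\tau\in\Gamma$, and
\[
  \theta_r(g_\tau)\eps=\sum_\sigma\sigma\bigl(\tau^{-1}(v)w\bigr)=\Psi(\tau).
\]
These elements generate the image of~$\Psi$.

Finally, let $J\subseteq K\Gamma$ be the ideal generated by~$a^2$. Let $g_i,g_i'$ run through the copy of the alternating group on six letters given by $(T_{i,1},\dotsc,T_{i,6})$. Since this group is doubly transitive, the elements $\theta(g_ia_i^2g_i')$ include all products $(t_{i,k}-t_{i,l})(t_{i,k'}-t_{i,l'})^*$ with $k\ne l$ and $k'\ne l'$. These span the $6\times6$ matrices with zero row and column sums. So their span contains $\theta(c_i-1)$ for a $3$-cycle~$c_i$ in that group. By Lemma~\ref{lem:sym}, $\prod_i(c_i-1)\in J+\kk_r$. Hence $J_r\subseteq J+\kk_r$ and
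\[
  J_r=J_r^2\subseteq J+\kk_rJ_r\subseteq J+J_{r+1}.\qedhere
\]
\end{proof}

\section{From representations to bimodules}
\label{sec:bimodules}

Let~$B$ be an algebra. A \emph{representation of\/~$\Gamma$ over~$B$} is a $K\Gamma,B$-bimodule that is finitely generated and projective over~$B$. A homomorphism $\Gamma\to\GL_q(B)$ gives such a structure on~$B^q$. For unital algebras, a bimodule is \emph{proper} in the sense of~\cite{MRY} if it is unital and finitely generated projective as a right module.

Let~$N$ be a proper $A\wr S_r,B$-bimodule. Then~$\Gamma$ acts on~$N$ through~$\theta_r$. This action commutes with~$S_r$. So the fixed points~$N^{S_r}$ form a $K\Gamma,B$-bimodule of degree at most~$r$. For $r=1$, we simply restrict~$N$ to~$\Gamma$.

\begin{definition}
For a $K\Gamma,B$-bimodule~$M$ of degree at most~$r$, let
\[
  \core_r(M)=J_rM\big/\{m\in J_rM: J_rm=0\}.
\]
\end{definition}

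So we get $\core_r(M)$ from~$M$ by discarding a quotient and a submodule of degree less than~$r$. In particular, $\core_1(M)=J_1M/(J_1M)^\Gamma$.

\begin{lemma}
\label{lem:core}
Let $M$ and~$M'$ have degree at most $r\ge1$. Then $\core_r(M)\cong\core_r(M')$ as $K\Gamma,B$-bimodules if and only if $\eps_rM\cong\eps_rM'$ as $A_U\wr S_r,B$-bimodules.
\end{lemma}

\begin{proof}
One implication follows from $\eps_r\core_r(M)\cong\eps_rM$. For the other one, let $T=R\eps_r\otimes_{\eps_rR\eps_r}\eps_rM$. The multiplication map $T\to J_rM$ is surjective by Theorem~\ref{the:corner}, and it is bijective on~$\eps_rT$. So~$J_r$ annihilates its kernel. Since $J_r^2=J_r$, it follows that $\core_r(M)\cong T/\{t\in T:J_rt=0\}$. This depends only on~$\eps_rM$.
\end{proof}

\begin{theorem}
\label{the:extension}
Let~$M$ be a nontrivial representation of\/~$\Gamma$ over an algebra~$B$. Assume that~$K\Gamma$ does not act faithfully on~$M$. Then~$M$ has a finite degree $r\ge1$. There is a proper $A\wr S_r,B$-bimodule~$N$, unique up to isomorphism, with
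\[
  \core_r(M)\cong\core_r(N^{S_r}).
\]
In addition, $A_U\wr S_r$ embeds in $\End_B(M)$ for the source~$U$ of any multisection with $6r$ members.
\end{theorem}

\begin{proof}
The degree is finite by Proposition~\ref{pro:finite}. Let $C=A_U\wr S_r$. Since $J_rM\ne0$, Theorem~\ref{the:corner} gives $\eps_rM\ne0$. So $C\cong\eps_rR\eps_r\to\End_B(M)$ is nonzero. It is injective because~$C$ is simple. The $C,B$-bimodule~$\eps_rM$ is proper because it is a direct summand of~$M$.

The idempotent~$p$ is full in the simple algebra $A\wr S_r$, and its corner is~$C$. Hence $N\mapsto pN$ is an equivalence from proper $A\wr S_r,B$-bimodules to proper $C,B$-bimodules. By Lemma~\ref{lem:core}, it only remains to identify $\eps_r(N^{S_r})$ with~$pN$ as a $C,B$-bimodule.

Now $\eps_r(N^{S_r})=(\eps N)^{S_r}$, and $\eps N$ is the direct sum of the spaces $\sigma(vw)N$, which~$S_r$ permutes freely. Left multiplication by~$v$ is a bijection $pN\to vwN$. Let $\bar v=\sum_\sigma\sigma\cdot v$, where the product is taken in $A\wr S_r$. Then left multiplication by~$\bar v$ is a $B$-linear bijection $pN\to(\eps N)^{S_r}$. For $x\in A_U^{\otimes r}$ and $\tau\in S_r$, equation~\eqref{eq:wv} gives
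\[
  \Psi(x\tau)\,\bar v=\sum_{\sigma,\sigma'}\sigma(vx)\,(\sigma\tau)(w)\,\sigma'(v)\cdot\sigma'=\sum_\sigma\sigma(vx)\cdot\sigma\tau=\bar v\,x\tau.
\]
So this bijection is $C$-linear as well.
\end{proof}

\section{Hochschild dimension and automatic extension}
\label{sec:dimension}

We now show that a homological condition on~$B$ implies the hypothesis of Theorem~\ref{the:extension} and bounds the degree.

\begin{definition}
The \emph{weak Hochschild dimension} $\wdim B$ is the supremum of all~$m$ such that $\HH_m(B,Y)\ne0$ for some $B$-bimodule~$Y$.
\end{definition}

For instance, quasifree algebras have $\wdim B\le1$. This covers the Leavitt path algebras of finite graphs (compare \cite[Section~4.1]{MRY}). The following lemma extends a classical bound for subfields of division algebras (compare~\cite{Resco}). It needs no flatness assumption.

\begin{lemma}
\label{lem:trdeg}
If $\Mat_q(B)$ contains a polynomial algebra $P=K[x_1,\dotsc,x_m]$, then $\wdim B\ge m$.
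\end{lemma}

\begin{proof}
Let~$e$ be the unit of~$P$ and let~$Q$ be its field of fractions. Define
\[
  Z=Q\otimes_Pe\Mat_{q,1}(B),\qquad Z'=\Mat_{1,q}(B)e\otimes_PQ.
\]
These are directed colimits of projective $B$-modules, so they are flat over~$B$. The Koszul complex of the elements $x_i\otimes1-1\otimes x_i$ resolves~$P$ over $P\otimes_KP$. Localising it gives a resolution of~$Q$ by the $Q$-bimodules $Q\otimes_KQ\otimes_K\Lambda^j(K^m)$. Since~$Q$ is a field, this remains exact after applying $Z'\otimes_Q{-}\otimes_QZ$. We get a resolution of $Y=Z'\otimes_QZ$ by the flat $B$-bimodules $Z'\otimes_KZ\otimes_K\Lambda^j(K^m)$.

So $\HH_m(B,Y)$ is the top homology of a Koszul complex on
\[
  Z\otimes_BZ'=Q\otimes_Pe\Mat_q(B)e\otimes_PQ.
\]
It consists of all elements~$y$ with $x_iy=yx_i$ for $1\le i\le m$. The element $1\otimes e\otimes1$ has this property. It is nonzero because localisation preserves the injectivity of $P\to e\Mat_q(B)e$.
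\end{proof}

\begin{theorem}
\label{the:main}
Assume that some matrix algebra over~$A$ contains a polynomial algebra in $n\ge1$ variables. Let~$B$ be an algebra with $d=\wdim B<\infty$. Let~$M$ be a nontrivial representation of\/~$\Gamma$ over~$B$. Then~$M$ has a finite degree $r\ge1$ with $rn\le d$, and all conclusions of Theorem~\textup{\ref{the:extension}} hold for~$M$.
\end{theorem}

\begin{proof}
For any nonempty clopen set~$U$, some $\Mat_q(A_U)$ contains a polynomial algebra in $n$~variables because~$A$ embeds in a matrix algebra over~$A_U$. The algebra $\End_B(M)$ embeds in a matrix algebra over~$B$.

We first show that~$K\Gamma$ does not act faithfully. Choose a multisection with $6m$ members for some $m>d$, and define $U$ and $O_1,\dotsc,O_m$ as in Section~\ref{sec:tensor}. By Lemma~\ref{lem:block}, a transcendental element of $\Mat_q(A_U)\cong\Mat_q(e_iAe_i)$ lifts to $\Mat_q(K\Gamma_{O_i})$. The lift is again transcendental. Hence
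\[
  \Mat_q(K\Gamma_{O_1})\otimes\dotsb\otimes\Mat_q(K\Gamma_{O_m})\subseteq\Mat_{q^m}(K\Gamma)
\]
contains a polynomial algebra in $m$~variables. By Lemma~\ref{lem:trdeg}, $K\Gamma$ cannot embed in $\End_B(M)$.

So Theorem~\ref{the:extension} applies and embeds~$A_U^{\otimes r}$ in $\End_B(M)$ for some~$U$. Then a matrix algebra over~$B$ contains a polynomial algebra in $rn$~variables. Lemma~\ref{lem:trdeg} gives $rn\le d$.
\end{proof}

\begin{corollary}
\label{cor:embed}
Let $A$, $n$, $B$ and~$d$ be as in Theorem~\textup{\ref{the:main}}.
\begin{enumerate}
\item The group~$\Gamma$ embeds in $\GL_q(B)$ for some~$q$ if and only if~$A$ embeds in $\Mat_q(B)$ for some~$q$. This implies $n\le d$.
\item Let $d<2n$. Identify two representations of\/~$\Gamma$ over~$B$ if their images under $\core_1$ are isomorphic. Then restriction to~$\Gamma$ is a bijection from the isomorphism classes of proper $A,B$-bimodules to these classes of representations.
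\end{enumerate}
\end{corollary}

\begin{proof}
An embedding~$\pi$ of~$A$ gives the embedding $g\mapsto\pi(1_g)+1-\pi(1)$ of~$\Gamma$. Conversely, an embedding of~$\Gamma$ gives an embedding of some~$A_U$ by Theorem~\ref{the:main}, and~$A$ embeds in a matrix algebra over~$A_U$. If $d<2n$, then all representations have degree at most~$1$. So~(2) follows from the existence and uniqueness in Theorem~\ref{the:extension}. The trivial representations correspond to the zero bimodule.
\end{proof}

\begin{remark}
Suppose that~$\Gr$ is the groupoid model of a diagram of proper groupoid correspondences over an Ore monoid. By \cite[Sections 4.3 and~7]{MRY}, $A$ is the covariance ring of the associated diagram of bimodules and is a limit of this diagram. So for $d<2n$, the representations of~$\Gamma$ over~$B$ are classified, up to trivial factors, by the cones over the diagram with summit~$B$.
\end{remark}

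\begin{remark}
The hypothesis $n\ge1$ cannot be dropped. If~$\Gr$ is an AF groupoid and~$K$ has characteristic~$0$, then~$\Gamma$ is locally finite. So $B=K\Gamma$ has $\wdim B=0$, but the regular representation has infinite degree.
\end{remark}

\section{Examples: Higher-rank graphs and Thompson groups}
\label{sec:examples}

In this section, we compute the numbers $n$ and~$d$ for Kumjian--Pask algebras and draw consequences for the groups of Thompson and Brin.

\begin{lemma}
\label{lem:upper}
Let~$B$ be strongly $\Z^k$-graded. Assume that~$B_0$ is a directed union of finite products of matrix algebras over~$K$. Then $\wdim B\le k$.
\end{lemma}

\begin{proof}
For any $B$-bimodule~$Y$, there is a spectral sequence
\[
  H_i\bigl(\Z^k,\HH_j(B_0,Y)\bigr)\Rightarrow\HH_{i+j}(B,Y)
\]
by~\cite{Lorenz}. Its terms vanish for $i>k$. They vanish for $j>0$ because Hochschild homology commutes with directed unions and matrix algebras are separable.
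\end{proof}

\begin{example}
Let~$\Gr$ come from a free, minimal action of~$\Z^k$ on~$X$. Then~$A$ contains $K[\Z^k]$, and $\wdim A\le k$ by Lemma~\ref{lem:upper}. So Corollary~\ref{cor:embed}(2) describes the representations of~$\Gamma$ over the algebraic crossed product of any Cantor action of~$\Z^l$ with $l<2k$. They are all trivial if $l<k$.
\end{example}

\subsection{Higher-rank graphs}

We call a $k$-graph~$\Lambda$ \emph{finite} if, for each $m\in\N^k$, it has finitely many paths of degree~$m$ and each vertex is both the source and the range of such a path. The Kumjian--Pask algebra $\KP(\Lambda)$ over~$K$ is the Steinberg algebra of the path groupoid~$\Gr_\Lambda$ (see \cite{ACHR,CP}). We write~$s_\lambda$ for its generators.

\begin{proposition}
\label{pro:KP}
Let~$\Lambda$ be a nonempty finite $k$-graph. Then $\KP(\Lambda)$ contains a polynomial algebra in $k$~variables, and $\wdim\KP(\Lambda)=k$.
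\end{proposition}

\begin{proof}
The paths of degree $(1,\dotsc,1)$ are the edges of a finite graph, which has a cycle. So the set of infinite paths fixed by the shift of degree $(m,\dotsc,m)$ is finite and nonempty for some $m\ge1$. The $k$ coordinate shifts permute this set. Hence there are $l\ge1$ and an infinite path~$x$ fixed by the $l$th power of each coordinate shift. Let~$\lambda_i$ be the initial segment of~$x$ of length~$l$ in the $i$th direction. These are loops at the same vertex with $\lambda_i\lambda_j=\lambda_j\lambda_i$. The monomials in $s_{\lambda_1},\dotsc,s_{\lambda_k}$ are nonzero and have distinct degrees. So they span a polynomial algebra.

For $m\in\N^k$, the unit is the sum of the elements $s_\lambda s_\lambda^*$ over all paths of degree~$m$. It is also the sum of the elements $s_\mu^*s_\mu$, where we choose one path~$\mu$ of degree~$m$ with each source. So the $\Z^k$-grading is strong. The part of degree~$0$ is the union of the spans of the elements $s_\lambda s_\mu^*$ with $\lambda$ and~$\mu$ both of degree~$m$. These spans are finite products of matrix algebras. Now use Lemmas \ref{lem:trdeg} and~\ref{lem:upper}.
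\end{proof}

\begin{corollary}
\label{cor:KP}
Let~$\Lambda$ be a finite $k$-graph with $k\ge1$ such that~$\Gr_\Lambda$ satisfies our standing assumptions, and let~$\Gamma$ be its alternating full group. Let~$\Lambda'$ be a finite $l$-graph. Then any representation of\/~$\Gamma$ over $\KP(\Lambda')$ has degree at most~$l/k$. It is trivial if $l<k$. If $l<2k$, then it comes from a unique proper $\KP(\Lambda),\KP(\Lambda')$-bimodule, up to trivial factors.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{pro:KP} and Theorem~\ref{the:main}.
\end{proof}

The bound is sharp. The map~$\theta_r$ defines a representation of degree~$r$ over $\KP(\Lambda)^{\otimes r}$, which is the Kumjian--Pask algebra of an $rk$-graph.

\subsection{The groups of Thompson and Brin}

The Leavitt algebra~$L_2$ is generated by $s_1,s_2,s_1^*,s_2^*$ with the relations $s_i^*s_j=\delta_{ij}$ and $s_1s_1^*+s_2s_2^*=1$. Its $n$th tensor power is the Kumjian--Pask algebra of a product of $n$~graphs. The topological full group of the path groupoid is Brin's group~$nV$, and $1V=V$. It is simple~\cite{Brin}, so it equals its normal subgroup~$\Gamma$. These groupoids have multisections of any size with source~$X$. So we may take $U=X$.

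\begin{corollary}
Let~$B$ be an algebra with $\wdim B<\infty$.
\begin{enumerate}
\item The group~$nV$ embeds in~$B^\times$ if and only if $L_2^{\otimes n}$ embeds in~$B$.
\item If~$B$ is directly finite, then any homomorphism $V\to B^\times$ is trivial.
\item There is a nontrivial homomorphism $nV\to\GL_q(L_2^{\otimes m})$ if and only if $n\le m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{the:main} with $M=B$ and $U=X$ gives~(1). If~$\pi$ embeds~$L_2$ in~$B$, then $\pi(s_1)+1-\pi(1)$ has a left inverse but no right inverse. This gives~(2) because~$V$ is simple. Statement~(3) follows from Corollary~\ref{cor:KP} and the embedding $L_2^{\otimes n}\subseteq L_2^{\otimes m}$ for $n\le m$.
\end{proof}

Statement~(3) holds over every field and contains Matte Bon's theorem~\cite{MatteBon} that~$nV$ embeds in~$mV$ only if $n\le m$. It also shows that the unit group of~$L_2^{\otimes n}$ does not embed in the unit group of~$L_2^{\otimes m}$ for $n>m$, even if the two ground fields differ.

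In degree~$1$, we can also account for the trivial factors. We identify~$V$ with its image in $A=L_2$ and let $z=s_1^*+s_2^*-1$.

\begin{theorem}
For each $g\in V$, there is a unique $a_g\in L_2$ with $g=1+za_gz^*$. Let~$B$ be an algebra with $\wdim B\le1$, such as the Leavitt path algebra of a finite graph. The homomorphisms $V\to B^\times$ are exactly the maps
\[
  g\mapsto1+\xi\,\pi(a_g)\,\eta,
\]
where $\pi\colon L_2\to B$ is an algebra homomorphism, not necessarily unital, and $\xi\in B\pi(1)$ and $\eta\in\pi(1)B$ satisfy $\eta\xi=\pi(z^*z)$.
\end{theorem}

\begin{proof}
Let $x\in A$ be nonzero. The homogeneous component of highest degree of~$zx$ is the negative of that of~$x$. The same holds for the component of lowest degree of~$xz^*$. So $a\mapsto zaz^*$ is injective, and~$a_g$ is unique.

We have $zs_i=1-s_i$ and $z=(1-s_1)s_1^*+(1-s_2)s_2^*$. Hence $zA=(1-s_1)A+(1-s_2)A$. This right ideal contains $1-s_\mu$ for every word~$\mu$. Therefore, it is the span of the differences $1_T-1_{T'}$ for slices with $\s(T)=\s(T')$. In particular, $\theta(J_1)\subseteq zA$, and then also $\theta(J_1)\subseteq Az^*$.

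We use Theorem~\ref{the:corner} with $r=1$ and $U=X$, and we drop the index~$i$. We claim that
\[
  \theta(R\eps_1)=zA\beta^*,\qquad\theta(\eps_1R)=\alpha Az^*.
\]
The inclusions from left to right follow from $\eps_1\in J_1/J_2$. Conversely, let $T$ and~$T'$ be slices with the same source~$W$. By subdividing~$W$ and inserting a third slice, we reduce to the case where their ranges are disjoint and do not cover~$X$. Any slice whose source and range are nonempty proper subsets of~$X$ extends to an element of~$V$. So there is $g\in V$ with $gT_1W=T$ and $gT_2W=T'$. Then $(1_T-1_{T'})\beta^*=g\,\alpha1_W\beta^*$ lies in $\theta(R\eps_1)$. The second equality is proven in the same way, using $T_3$ instead of~$T_2$.

Let $\iota\colon A\to\eps_1R\eps_1$ be the isomorphism with $\theta(\iota(a))=\alpha a\beta^*$. Choose $\xi_0\in R\eps_1$ and $\eta_0\in\eps_1R$ with $\theta(\xi_0)=z\beta^*$ and $\theta(\eta_0)=\alpha z^*$. Since~$\theta$ is injective on $R\eps_1$ and on~$\eps_1R$, we get
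\[
  R\eps_1=\xi_0\iota(A),\qquad\eps_1R=\iota(A)\eta_0,\qquad\eta_0\xi_0=\iota(z^*z).
\]
So the class of $g-1$ in $R\eps_1R$ equals $\xi_0\iota(a)\eta_0$ for some $a\in A$. Applying~$\theta$ gives $g-1=zaz^*$. Thus~$a_g$ exists and equals~$a$.

By Theorem~\ref{the:main}, any homomorphism $V\to B^\times$ has degree at most~$1$. So it extends to a homomorphism $\rho\colon R\to B$. It has the asserted form with $\pi=\rho\circ\iota$, $\xi=\rho(\xi_0)$ and $\eta=\rho(\eta_0)$. Conversely, the uniqueness of~$a_g$ implies $a_1=0$ and $a_{gh}=a_g+a_h+a_gz^*za_h$. Hence any triple $(\pi,\xi,\eta)$ as in the statement defines a homomorphism.
\end{proof}

\end{document}
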